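\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\underline{z}}
\newcommand{\y}{\underline{y}}
\newcommand{\x}{\underline{x}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\up}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Regularity of All Powers of Pfaffian and Determinantal Ideals}
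\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of Pfaffians of a generic skew-symmetric matrix over $\mathbb{C}$. We give explicit formulas for the regularity of $I^d$, of its saturation, and of the symbolic power $I^{(d)}$, valid for every $d\geq 1$. Such formulas were previously available when $d$ is at least roughly the size of the matrix. The same argument applies to minors of a generic matrix, where it solves a problem of Raicu. For minors of a generic symmetric matrix, we obtain the regularity of all symbolic powers, and of the ordinary powers in an explicit range.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the coordinate ring of the space of $n\times n$ complex skew-symmetric matrices, let $m=\lfloor n/2\rfloor$, and let $I_{2k}\subset S$ be the ideal of $2k\times 2k$ Pfaffians. By theorems of Cutkosky--Herzog--Trung \cite{CHT} and Kodiyalam \cite{Kod}, the Castelnuovo--Mumford regularity of $I_{2k}^d$ is eventually linear in $d$. Perlman \cite[Theorem A]{Per} found the linear function: if $2<2k\leq n-2$ and $d\geq 2m-2$, then
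\begin{equation}\label{eq:old}
\reg\big(I_{2k}^{(d)}\big)=dk,\qquad \reg\big(I_{2k}^d\big)=\reg\big((I_{2k}^d)^{\sat}\big)=dk+2\left\lfloor (k-1)^2/4\right\rfloor .
\end{equation}
Here $I^{(d)}$ denotes a symbolic power, and $I^{\sat}$ the saturation with respect to the homogeneous maximal ideal $\mm$. For smaller $d$ his theorem gives inequalities only. In this paper we remove the restriction on $d$. We leave aside the cases $2k=2$ and $2k=n$, in which $I_{2k}$ is maximal or principal.

\begin{thmA}
Let $2<2k<n$ and $d\geq 1$. Then $\reg\big(I_{2k}^{(d)}\big)=dk+\max(\sigma,\eta)$, where
\[
\sigma=\max_{0\leq s\leq \min(k-1,\,(d-1)/2)}(k-1-s)(n-2k-d+1+2s),
\]
\[
\eta=\begin{cases}(k-1)(n-2k-d+2)&\text{if $n$ is even and $d\geq m-k+2$},\\ 0&\text{otherwise.}\end{cases}
\]
\end{thmA}

If $2k=n-1$, the ordinary and symbolic powers agree, and their resolutions were found by Boffi--S\'anchez \cite{BS} and Kustin--Ulrich \cite{KU}. The next theorem covers the remaining ordinary powers. In it, $\up{x}$ denotes the least even integer that is at least $\max(x,0)$.

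\begin{thmB}
Let $2<2k\leq n-2$ and $d\geq 1$. Then
\[
\reg\big(I_{2k}^d\big)=\reg\big((I_{2k}^d)^{\sat}\big)=dk+E,
\]
where $E$ is the largest of the following integers. In both families $0\leq l\leq k-1$, $r=m-l$ and $N=d(k-l)-1$.
\begin{enumerate}
\item The integers
\[
l(2r+c-d-1)-\up{rc-N}+\begin{cases}\max(l-c/2,\,0)&\text{if $n$ is odd and $c$ is even},\\ 0&\text{otherwise,}\end{cases}
\]
for $N\leq r(d-1)$, $0\leq c\leq d-1$ and $N-r<rc<N+2r$. We omit $c=d-1$ if $r(d-1)-N$ is odd, and we omit odd $c$ with $c>N-r+1$.
\item For $2l<2r<d-1$, the integers
\[
2l(k-1-l)+\begin{cases}\max\big\{0,\ 2\lfloor (k+l-d)/2\rfloor,\ 2k-l-2\lfloor d/2\rfloor\big\}&\text{if }k\leq m-2,\\ 0&\text{if }k=m-1.\end{cases}
\]
\end{enumerate}
\end{thmB}

Each $l$ contributes at most four numbers. The maximum over $l$ cannot be traded for a quasi-polynomial formula: we show in Section \ref{sec:ex} that along a ray in the parameters $(n,k,d)$ the regularity grows quadratically, with irrational leading coefficient.

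Perlman's paper is modeled on the work of Raicu \cite{Rai}, who proved the analogue of \eqref{eq:old} for the $k\times k$ minors of a generic $n'\times n$ matrix, $n'\geq n$, when $d\geq n-1$. Raicu also treated all $d$ when $k=2$, and he asked for a closed formula for the usual, saturated and symbolic powers when $2<k<n$ and $1<d<n-1$ \cite[Problem 7.1]{RaiS}. (See \cite{BCRV} for an account of this subject, including asymptotic results in positive characteristic.) Our argument answers his question.

\begin{thmC}
Let $2\leq k<n\leq n'$ and $d\geq1$, and let $I_k$ be the ideal of $k\times k$ minors of a generic $n'\times n$ matrix over $\mathbb{C}$. Then
\[
\reg\big(I_k^{(d)}\big)=dk+\max_{0\leq s<\min(k,d)}(k-1-s)(n-k-d+1+s).
\]
Put $Z_l=(d-1)(n-k)-(k-1-l)$ and $L_l=\max(n-l,\,d-1)$. Then
\[
\reg\big(I_k^d\big)=\reg\big((I_k^d)^{\sat}\big)=dk+\max_{\substack{0\leq l\leq k-1\\ Z_l\geq 0}}\Big(l\big(n-l-1-\lfloor Z_l/L_l\rfloor\big)-\min\big(l,\ Z_l \bmod L_l\big)\Big).
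\]
\end{thmC}

The proofs start from the Ext computations of \cite{Rai,Per}. These express the regularity as a maximum over pairs of partitions, a problem which those papers solve for large $d$, one rank stratum at a time. We rewrite the problem in terms of the columns of a Young diagram. Our main new step is a move that passes from one stratum to the next. It shows that a maximizer on the lowest possible stratum can be compared with a rectangle.

For symmetric matrices the filtrations behind those Ext computations have non-zero connecting maps \cite[Remark 2.7]{RW}, and we know of no earlier analogue of \eqref{eq:old}. We show that the classes responsible for the regularity survive in the following cases.

\begin{thmD}
Let $2\leq k<n$, and let $I_k$ be the ideal of $k\times k$ minors of a generic symmetric $n\times n$ matrix over $\mathbb{C}$. For all $d\geq 1$,
\[
\reg\big(I_k^{(d)}\big)=dk+\max_{0\leq s\leq\min(k-1,\,2d-2)}(k-1-s)\left\lfloor\frac{n-k-2d+2+s}{2}\right\rfloor .
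\]
If $d\geq \max(k,(n+1)/2)$, then $\reg\big(I_k^d\big)=\reg\big((I_k^d)^{\sat}\big)=dk+\lfloor (k-1)^2/8\rfloor$.
\end{thmD}

We do not determine the small ordinary powers in the symmetric case.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} recalls the results we use and restates them in terms of columns. Symbolic powers are treated in Section \ref{sec:symb}. In Section \ref{sec:pow} we solve the optimization problem for ordinary powers and finish the proofs of Theorems B and C. Theorem D is proved in Section \ref{sec:sym}, and Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:sym} we treat two cases together. For Pfaffians we put $\eps=2$ and $I=I_{2k}$. For minors of a generic matrix we put $\eps=1$ and $I=I_k$. In both cases $m=\lfloor n/\eps\rfloor$, and we assume that $k\geq 2$ and $\eps k<n$. The \emph{odd case} is the one where $\eps=2$ and $n$ is odd. We write $C=d-1$. To each \emph{level} $l$, $0\leq l\leq k-1$, we attach the numbers
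\[
r=m-l,\qquad \rho=n/\eps-l,\qquad \kappa=k-l,\qquad N=d\kappa-1=\kappa C+\kappa-1 .
\]
Thus $\rho=r+\frac12$ in the odd case, and $\rho=r$ otherwise.

For a partition $\z$ with at most $m$ parts and a level $l$, write $\y=(z_{l+1},\dots,z_m)$. Let
\begin{equation}\label{eq:Z}
\mathcal{Z}=\big\{(\z,l)\ :\ z_1=\dots=z_{l+1},\quad z_1+d(\kappa-1)\leq|\y|\leq N\big\}.
\end{equation}
These conditions force $z_1\leq C$. The ring $S/I^d$ has a filtration whose factors are certain equivariant modules $J_{\z,l}$, for $(\z,l)\in\mathcal{Z}$. We need two facts about them.

First, by \cite[Main Theorem and Lemma 5.3]{Rai} and \cite[Theorem F and Section 5.2]{Per},
\begin{equation}\label{eq:split}
\reg(S/I^d)=\max_{(\z,l)\in\mathcal{Z}}\reg(J_{\z,l}).
\end{equation}
The same formula holds for $(I^d)^{\sat}$ if we require $l\geq1$, and for $I^{(d)}$ if we require $l=k-1$.

Second, let $M=\eps\rho$. Let $(w_1,\dots,w_M)$ be the sequence obtained by repeating each entry of $\y$ exactly $\eps$ times, with a final $0$ in the odd case. By \cite[Theorem 2.6]{Rai} (with the order of the $t_i$ reversed) and \cite[Theorem 3.4]{Per},
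\begin{equation}\label{eq:regJ}
\reg(J_{\z,l})=|\y|+l(z_1+1-\eps)+\max_{\underline{t}}\Big(|\underline{t}|-\sum_{i=1}^{M-1}t_{i+1}\big(w_i-w_{i+1}-\eps(t_i-t_{i+1})\big)\Big).
\end{equation}
The maximum is over integer sequences $l=t_1\geq\dots\geq t_M\geq 0$ with $\eps(t_i-t_{i+1})\leq w_i-w_{i+1}$ for $i<M$.

\begin{definition}
An \emph{arrangement of level $l$} consists of $C$ \emph{columns} and $l$ \emph{blocks}. The columns have integer lengths in $[0,r]$, adding up to $N$. Each block is real or virtual.
\begin{itemize}
\item A \emph{real} block of length $a\geq1$ is a set of $\eps$ columns of length $a$. Distinct real blocks are disjoint.
\item A \emph{virtual} block contains no columns, and has length $\rho$.
\end{itemize}
A column that lies in no block is \emph{free}. The \emph{weight} of a block of length $a$ is
\[
\eps(a-1)-\#\{\text{free columns of length}<a\},
\]
and the weight of the arrangement is the sum of the weights of its blocks. We let $E_l$ be the largest weight of an arrangement of level $l$. Arrangements exist exactly when $N\leq rC$; otherwise we put $E_l=-\infty$.
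\end{definition}

We will often use that \emph{lengthening a free column does not decrease the weight of any block}.

\begin{lemma}\label{lem:translate}
We have
\[
\reg(I^{(d)})=dk+E_{k-1},\qquad \reg\big((I^d)^{\sat}\big)=dk+\max_{l\geq1}E_l,\qquad \reg(I^d)=dk+\max_{l\geq 0}E_l .
\]
\end{lemma}

\begin{proof}
Let $(\z,l)\in\mathcal{Z}$. Take the $z_1$ columns of the Young diagram of $\y$, together with $C-z_1$ columns of length zero. For $i<M$, the number of columns of length $i/\eps$ is $w_i-w_{i+1}$. A sequence $\underline{t}$ in \eqref{eq:regJ} therefore amounts to a choice of $t_i-t_{i+1}$ real blocks of length $i/\eps$ for each $i<M$, and of $t_M$ virtual blocks. Real blocks of length $\rho$ do not arise in this way, but making such a block virtual changes no weights.

Now $|\underline{t}|$ is $\eps$ times the sum of the lengths of the blocks. The sum in \eqref{eq:regJ} counts the pairs formed by a free column of positive length and a longer block. There are $l(C-z_1)$ further such pairs in which the column has length zero. Hence $\reg(J_{\z,l})$ is the maximum, over all choices of blocks, of $|\y|+ld+(\text{total weight})$.

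By \eqref{eq:Z} there are at least $N-|\y|$ columns of length zero. Giving length one to $N-|\y|$ of them produces an arrangement, without decreasing the weight. Conversely, the columns of any arrangement define an element of $\mathcal{Z}$ with $|\y|=N$. So the largest value of $\reg(J_{\z,l})$ at level $l$ is $N+ld+E_l=dk-1+E_l$. Now apply \eqref{eq:split}, and recall that $\reg(\mathfrak a)=\reg(S/\mathfrak a)+1$ for a homogeneous ideal $\mathfrak a$.
\end{proof}

\section{Regularity of Symbolic Powers}\label{sec:symb}

In this section $l=k-1$, so that $N=C$ and $\rho>1$. Put $D=\eps(\rho-1)-C=n-\eps k-d+1$ and
\[
\sigma=\max_{0\leq s\leq\min(l,\,C/\eps)}(l-s)(D+\eps s).
\]
The largest allowed $s$ gives a non-negative term, because $\eps k<n$. Thus $\sigma\geq0$. Let $\eta=l(D+1)$ if $\eps=2$, $n$ is even and $C\geq r$, and let $\eta=0$ otherwise. By Lemma \ref{lem:translate}, the next statement proves Theorem A and the first part of Theorem C.

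\begin{proposition}\label{prop:symb}
$E_{k-1}=\max(\sigma,\eta)$.
\end{proposition}

\begin{proof}
Give all columns length one and form $s$ real blocks. These have weight $0$, and each of the $l-s$ virtual blocks has weight $D+\eps s$. So $E_{k-1}\geq\sigma$. If $\eps=2$, $n$ is even and $C\geq r$, take one column of length $r$, $C-r$ of length one, and $r-1$ of length zero. Making all blocks virtual gives weight $l(D+1)$. So $E_{k-1}\geq\eta$.

Conversely, consider an arrangement with $s$ real blocks and with $p$ free columns of length $\rho$. Let $f$ be the number of columns of length zero, and let $g$ be the sum of $\eps(a-1)$ over the lengths $a$ of the real blocks. The average length of a column is one, so $f\geq g+p(r-1)$. The real blocks have total weight at most $g-sf\leq -sp(r-1)$. Each virtual block has weight $X=D+\eps s+p$. The weight of the arrangement is thus at most
\begin{equation}\label{eq:symbbound}
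(l-s)X-sp(r-1).
\end{equation}
If $p=0$ or $s=l$, this is at most $\sigma$.

Assume that $p\geq 1$ and $s<l$. Then $\rho=r\geq2$ and $C\geq pr+\eps s$, which gives $X\leq(\eps-p)(r-1)$. If $p\geq\eps$, then \eqref{eq:symbbound} is at most $0$. In the remaining case $\eps=2$, $p=1$, $n$ is even, $C\geq r$ and $X\leq r-1$. For $s=0$, \eqref{eq:symbbound} equals $\eta$. For $s\geq1$ it is at most
\[
(l-s-1)X\leq(l-s-1)(D+2s+2).
\]
The right side is one of the terms defining $\sigma$, since $s+1\leq l$ and $2s+2\leq C$.
\end{proof}

The following corollary decides the case $n$ even, $d=n-3$, which is left open in \cite[Theorem A]{Per}.

\begin{corollary}
Let $2<2k\leq n-2$. If $k=2$ and $n$ is even, then $\reg(I_{2k}^{(d)})=dk$ if and only if $d\geq n-2$. In all other cases, $\reg(I_{2k}^{(d)})=dk$ if and only if $d\geq n-3$.
\end{corollary}

\begin{proof}
With $b=k-1-s$, the terms of $\sigma$ are $b(n-d-1-2b)$. None is positive if $d\geq n-3$. If $d\leq n-4$, the term with $s=\min(k-2,\lfloor (d-1)/2\rfloor)$ is positive. Finally, for $d\geq n-3$ we have $\eta>0$ exactly when $n$ is even, $k=2$ and $d=n-3$.
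\end{proof}

\begin{remark}
For $2k=n-1$ and odd $d<n-2$, Theorem A gives $dk+(n-d-2)/2$. This agrees with \cite[Lemma 5.3]{Per}. The constant printed in Theorem 5.9 of the same version of that paper is too small by one.
\end{remark}

\section{Regularity of Ordinary Powers}\label{sec:pow}

From now on $k<m$, so that $r>\kappa\geq1$ at every level. Let $E=\max_l E_l$. By Proposition \ref{prop:symb} we have $E\geq E_{k-1}\geq0$.

\subsection{An optimization problem}

Let $\up{x}$ be the least multiple of $\eps$ that is at least $\max(x,0)$. For an integer $x\geq 0$ we have $\up{x}\leq x+1$. For a level $l$ and integers $a,c$, define
\[
F_l(a,c)=l\big(\eps(a-1)+c-C\big)-\up{ac-N},\qquad V(l,c)=F_l(r,c)+\beta(l,c).
\]
Here $\beta(l,c)=\max(l-c/2,0)$ if we are in the odd case and $c$ is even, and $\beta(l,c)=0$ otherwise.

We call $(l,c)$ \emph{admissible} if $N\leq rC$, $0\leq c\leq C$, and, when $\eps=2$, both of the following hold:
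\begin{itemize}
\item[(A1)] if $c=C$, then $rC-N$ is even;
\item[(A2)] if $c$ is odd, then $N\geq r+c-1$.
\end{itemize}
If $0\leq rc\leq N\leq rC$, then $(l,c)$ is automatically admissible. An admissible pair is \emph{reduced} if $N-r<rc<N+\eps r$.

We call a level \emph{wide} if $\eps l<\eps r<C$. For such a level, let $H(l)$ be the largest of the following numbers: $F_l(\kappa,C)=\eps l(\kappa-1)$ and, provided that $\kappa+1<r$, the numbers $F_l(\kappa+1,c)$ with $C-\eps<c\leq C$. For these $c$ we have
\begin{equation}\label{eq:pos}
(\kappa+1)c-N>0,
\end{equation}
since the left side is at least $C-\eps\kappa$.

\begin{proposition}\label{prop:main}
$E$ is the maximum of the numbers $V(l,c)$, for reduced pairs $(l,c)$, and the numbers $H(l)$, for wide levels $l$.
\end{proposition}

This is the combination of the next three lemmas.

\begin{lemma}\label{lem:lower}
We have $E\geq V(l,c)$ for every reduced pair, and $E\geq H(l)$ for every wide level.
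\end{lemma}

\begin{proof}
We first treat $F_l(\kappa,C)$ for a wide level, using the partition that appears in the lower bounds of \cite{Rai,Per}. Take $\kappa-1$ columns of length $\kappa+1$, and let the others have length $\kappa$. Form $l$ real blocks, using the shorter columns first; this is possible since $C>\eps(l+1)$. A block of length $\kappa$ has weight $\eps(\kappa-1)$. A block of length $\kappa+1$ is longer than at most $\eps-1$ free columns, so its weight is larger. Thus $E\geq \eps l(\kappa-1)$.

It remains to treat two cases: $a=r$ with $(l,c)$ reduced, and $a=\kappa+1<r$ with $l$ wide and $C-\eps<c\leq C$. Start with $c$ columns of length $a$ and $C-c$ of length zero. Form $s=\min(l,\lfloor c/\eps\rfloor)$ real blocks, and let the other blocks be virtual. In the second case $s=l$. The total weight is $l(\eps(a-1)+c-C)$, plus $\beta(l,c)$ in the first case. We must now correct the total length from $ac$ to $N$.

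If $ac\leq N$, then $a=r$ by \eqref{eq:pos}, and $N-rc<r$. If $N>rc$, then $c<C$, and we give length $N-rc$ to a column of length zero. This does not decrease the weight.

If $ac>N$, we shorten the real blocks, keeping their lengths positive, so as to remove $\up{ac-N}$ boxes in all. The weight drops by exactly $\up{ac-N}$. If one box too many has been removed, we add it to a free column of length less than $r$. Such a column exists by (A1) in the first case, and because $a<r$ and $C>\eps l$ in the second.

The shortening is possible unless $ac-N>\eps s(a-1)$. If this inequality holds and $s=l$, then $\beta(l,c)=0$ and $F_l(a,c)<0\leq E$, so there is nothing to prove. It cannot hold if $s<l$. Indeed, in that case $a=r$ and $c-\eps s\in\{0,1\}$. We have $N\geq\eps s+r(c-\eps s)$, by $N\geq C\geq c$ if $c=\eps s$, and by (A2) otherwise. This says that $rc-N\leq\eps s(r-1)$.
\end{proof}

\begin{lemma}\label{lem:upper}
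Either $E\leq V(l,c)$ for some admissible pair, or $E\leq H(l)$ for some wide level.
\end{lemma}

\begin{proof}
Choose an arrangement of weight $E$ whose level $l$ is as small as possible. If $l=0$, then $E=0=V(0,\lfloor N/r\rfloor)$. So let $l\geq1$.

Suppose first that all free columns have length $r$. Then $rC-N$ is the sum of $\eps(r-a)$ over the lengths $a$ of the real blocks, and each real block has weight $\eps(a-1)$. A virtual block has weight at most $\eps(r-1)$, except in the odd case when there are no free columns. In that situation there are $l-C/2$ virtual blocks, each of weight $\eps(r-1)+1$. Hence $E\leq V(l,C)$. Condition (A1) holds because $\eps$ divides $rC-N$. If $\eps=2$ and $C$ is odd, then some column is free, so has length $r$, and all columns have positive length. This gives (A2).

From now on we assume that some free column has length less than $r$. Number the blocks so that their lengths satisfy $a_1\leq\dots\leq a_l$. Let $o_j$ be the number of free columns shorter than $a_j$, and let $v_j=\eps(a_j-1)-o_j$ be the weight of block $j$.

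\medskip
\textbf{Step 1: changing the level.} We claim that
\begin{equation}\label{eq:key}
v_j>\eps(j-1)\quad\text{for all }j.
\end{equation}
Delete block $j$; if it is real, its columns become free. Lengthen every column by one. Then lengthen once more a free column that originally had length less than $r$. The total length is now $N+d$, and all lengths are at most $r+1$. So we have an arrangement of level $l-1$, in which every remaining block is longer by one than before.

The newly freed columns are not shorter than the blocks $h<j$, so each of these blocks gains at least $\eps$ in weight. Each block $h>j$ gains $\eps$ and loses at most $\eps$. The new weight is therefore at least $E-v_j+\eps(j-1)$. It is less than $E$ by the choice of $l$, which proves \eqref{eq:key}.

We have $v_l\leq\eps(r-1)$, since $o_l\geq1$ if $a_l=r+\frac12$. Thus \eqref{eq:key} implies
\begin{equation}\label{eq:key2}
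a_j>j\quad\text{for all }j,\qquad\text{and}\qquad l<r.
\end{equation}

\textbf{Step 2: comparison with a rectangle.} Let $i$ be the least index for which $v_i$ is maximal. Put
\[
a=\min(a_i,r),\qquad c=C-o_i,\qquad v=\eps(a-1)+c-C.
\]
Then $v=v_i$ if $a_i\leq r$, and $v=v_i-1$ otherwise. Blocks of equal length have equal weight. So every block $h<i$ is shorter than block $i$; it is real, and it satisfies $a_h\leq a$ and $v_h\leq v$.

Let $\mathcal{O}$ be the set of the $o_i$ free columns shorter than $a_i$. For $\xi\in\mathcal{O}$ of length $|\xi|$, let $j(\xi)$ be the number of blocks of length at most $|\xi|$. Put $P=\eps\sum_{h<i}(a-a_h)$. Counting pairs in two ways gives $\sum_{h<i}(o_i-o_h)=\sum_{\xi\in\mathcal{O}}j(\xi)$, and hence
\[
\Delta:=\sum_{h<i}(v-v_h)=P-\sum_{\xi\in\mathcal{O}}j(\xi)\ \geq\ 0 .
\]
The $c$ columns outside $\mathcal{O}$ have length at least $a$, except possibly those in the blocks $h<i$. Therefore $N\geq ac-P+\sum_{\xi\in\mathcal{O}}|\xi|$, that is,
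\[
\Delta\geq ac-N+\sum_{\xi\in\mathcal{O}}\big(|\xi|-j(\xi)\big).
\]
If $j(\xi)>0$, then $|\xi|\geq a_{j(\xi)}>j(\xi)$ by \eqref{eq:key2}. So if some $j(\xi)$ is positive, then $\Delta\geq ac-N+1$. If none is, then $\Delta=P$ is a multiple of $\eps$, and $\Delta\geq ac-N$. In both cases $\Delta\geq\up{ac-N}$.

If $a_i=r+\frac12$, then the virtual blocks are $i,\dots,l$, and $\mathcal{O}$ consists of all free columns. Thus $c=2(i-1)<C$, the pair $(l,c)$ is admissible, and
\[
E=lv-\Delta+(l-i+1)\leq V(l,c).
\]
So we may assume that $a_i=a\leq r$, in which case
\[
E\leq lv-\Delta\leq F_l(a,c).
\]

\textbf{Step 3: deforming the rectangle.} There are three cases.

\emph{Case 1: $a=r$.} The set $\mathcal{O}$ is non-empty, so $c<C$. The columns outside $\mathcal{O}$ have positive length. If $\eps=2$ and $c$ is odd, one of them is free, and so has length $r$. Thus $(l,c)$ is admissible, and $E\leq V(l,c)$.

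\emph{Case 2: $a<r$ and $c\leq\eps r$.} Put $t=r-a\geq1$ and $c'=c-\eps t<C$. Then $\eps r+c'=\eps a+c$ and $rc'-ac=t(c-\eps r)\leq0$. Hence $E\leq F_l(r,c')$. If $c'\leq0$, this is at most $V(l,0)$, and $(l,0)$ is admissible. If $(l,c')$ is admissible, we are also done.

Otherwise $\eps=2$, $c'$ is odd and positive, and $N\leq r+c'-2$. Since $c\geq3$, we get
\[
ac-N-r\geq ac-2r-c'+2=(a-1)(c-2)\geq0 .
\]
As $r(c'-1)\leq ac-r$ and $l<r$, it follows that
\[
\up{r(c'-1)-N}\leq ac-N-r+1\leq ac-N-l.
\]
Therefore $F_l(a,c)\leq F_l(r,c'-1)\leq V(l,c'-1)$. The pair $(l,c'-1)$ is admissible.

\emph{Case 3: $a<r$ and $c>\eps r$.} The level $l$ is wide by \eqref{eq:key2}. Choose $t\geq0$ such that $c'=c+\eps t$ satisfies $C-\eps<c'\leq C$, and put $a'=a-t$. Then $a'c'-ac=t(\eps a-c-\eps t)\leq0$, so $E\leq F_l(a',c')$. If $a'\leq\kappa$, this is at most $\eps l(\kappa-1)\leq H(l)$.

If $a'\geq\kappa+1$, then $\kappa+1<r$. For $b\geq\kappa+2$, \eqref{eq:pos} and $c'>\eps l$ give $\up{bc'-N}\geq\up{(b-1)c'-N}+\eps l$. Hence $F_l(b,c')\leq F_l(b-1,c')$, and we conclude that $E\leq F_l(\kappa+1,c')\leq H(l)$.
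\end{proof}

\begin{lemma}\label{lem:reduce}
The maximum of $V$ over the admissible pairs is attained at a reduced pair.
\end{lemma}

\begin{proof}
Among the admissible pairs maximizing $V$, choose one with $l$ minimal, and then with $|rc-N|$ minimal.

If $r(c+1)\leq N$, then $(l,c+1)$ is admissible. Passing to it increases $F_l$ by $l$ and decreases $\beta$ by at most $l$. This contradicts our choice.

Suppose that $rc\geq N+\eps r$. If $l\leq r$, then $(l,c-\eps)$ is admissible and $V(l,c-\eps)\geq V(l,c)+\eps(r-l)$, again a contradiction. If $l>r$, we pass to the pair $(l-\eps,c)$. This replaces $r$ by $r+\eps$ and $N$ by $N+\eps d$. So $rC-N$ drops by $\eps$, and the new pair is admissible. Also $rc-N$ drops by $\eps(d-c)\geq\eps$, so $\up{rc-N}$ drops by at least $\eps$, while $\beta$ drops by at most $\eps$. Therefore
\[
V(l-\eps,c)-V(l,c)\geq\eps^2(l-r-\eps+1)+\eps(C-c)\geq0,
\]
which contradicts the minimality of $l$.
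\end{proof}

\subsection{Conclusion of the proofs}

Since $E_0\leq0\leq E_{k-1}$ and $k\geq2$, Lemma \ref{lem:translate} gives
\[
\reg(I^d)=\reg\big((I^d)^{\sat}\big)=dk+E .
\]

\begin{proof}[Proof of Theorem B]
We apply Proposition \ref{prop:main} with $\eps=2$. The integers in (1) are the values of $V$ at the reduced pairs. The condition $\kappa+1<r$ means that $k\leq m-2$, and by \eqref{eq:pos} we have
\begin{align*}
F_l(\kappa+1,C)&=2l\kappa-\up{d-\kappa}=2l(\kappa-1)+2\lfloor (k+l-d)/2\rfloor,\\
F_l(\kappa+1,C-1)&=l(2\kappa-1)-\up{d-1-2\kappa}=2l(\kappa-1)+2k-l-2\lfloor d/2\rfloor .
\end{align*}
So the integers in (2) are the values of $H$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The symbolic powers were treated in Section \ref{sec:symb}. Let $\eps=1$, and fix a level with $Z=Z_l=rC-N\geq0$. For $L\geq1$ put
\[
G(L)=l\big(r-1-\lfloor Z/L\rfloor\big)-\min(l,\ Z\bmod L).
\]
This function is non-decreasing: when $L$ grows, either the quotient drops, or the quotient is unchanged and the remainder does not grow. We must show that $E$ is the maximum over $l$ of $G(L_l)$, where $L_l=\max(r,C)$.

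The reduced pairs of level $l$ have $c=\lfloor N/r\rfloor$ or $c=\lceil N/r\rceil$, and the larger of the corresponding values of $V$ is $G(r)$. If $l$ is wide, then $Z=C(r-\kappa)-(\kappa-1)$ gives
\[
G(C)=l\kappa-\min(l,\,C-\kappa+1)=\max\big(F_l(\kappa,C),\,F_l(\kappa+1,C)\big)\geq H(l).
\]
By Proposition \ref{prop:main}, $E$ is at most the stated maximum, and $E\geq G(r)$.

It remains to see that $E\geq G(C)$ when $C>r$. Write $Z=qC+p$ with $0\leq p<C$. Take $p$ columns of length $r-q-1$ and $C-p$ of length $r-q$. These lengths are positive because $N\geq C$. Make the $\min(l,C)$ shortest columns into real blocks, and let any other blocks be virtual. No free column is shorter than a block, so the weight is at least $l(r-1-q)-\min(l,p)=G(C)$.
\end{proof}

\section{Symmetric Matrices}\label{sec:sym}

Let $W=\mathbb{C}^n$ and $S=\Sym(\Sym^2W)=\bigoplus_{\x}S_{2\x}W$, where $\x$ runs over partitions with at most $n$ parts. Let $I=I_k$ with $2\leq k<n$. We keep the notation $C,r,\kappa,N,\y,\mathcal{Z}$ of Section \ref{sec:prelim}, with $m=n$.

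We use the following results of Abeasis \cite{Abe}. The ideal $I_{\z}$ generated by $S_{2\z}W$ is the sum of the $S_{2\x}W$ for which the diagram of $\x$ contains that of $\z$. The symbolic power $I_j^{(e)}$ is the sum of those with $x_j+\dots+x_n\geq e$. Finally, $I^d=K_0$, where
\[
K_l=\bigcap_{j=l+1}^k I_j^{(d(k-j+1))}.
\]
Thus $K_1=(I^d)^{\sat}$, $K_{k-1}=I^{(d)}$ and $K_k=S$.

Following \cite[Lemma 2.3]{RW}, let $J_{\z,l}$ be the unique equivariant module that is generated by $S_{2\z}W$ and decomposes as $\bigoplus_\mu S_{2(\z+\mu)}W$, where $\mu$ runs over partitions with at most $l$ parts. The partitions $\x$ occurring in $K_{l+1}/K_l$ are those for which $\y=(x_{l+1},\dots,x_n)$ satisfies $y_1+d(\kappa-1)\leq|\y|\leq N$. (These inequalities give $y_1\leq C$, and so imply the conditions for $j>l+2$.) Filter $K_{l+1}/K_l$ by $|\y|$, with the largest value giving the smallest submodule. The factors are direct sums of the modules $J_{\z,l}$ with $(\z,l)\in\mathcal{Z}$, and each of these occurs once.

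For $(\z,l)\in\mathcal{Z}$, let $b_1\leq\dots\leq b_{2C}$ be the column lengths of $2\y$, padded with zeros, and put $b_h=r$ for $h>2C$.

\begin{lemma}\label{lem:bott}
Let $l\geq1$. The irreducible summands $S_\lambda W$ of $H^\bullet_\mm(J_{\z,l})$ are indexed by the sequences $1\leq h_1<\dots<h_l$ such that $b_{h_1}>0$ and each
\[
v_j=\tfrac12\big(b_{h_j}-1-(h_j-j)\big)
\]
is an integer. The cohomological and internal degrees of such a summand add up to $|\y|+ld+\sum_jv_j$, and its highest weight satisfies $\lambda_1=2z_1-l$.
\end{lemma}

\begin{proof}
Put $c=z_1$. Let $\mathcal{Q}$ and $\mathcal{R}$ be the tautological bundles on the Grassmannian $\mathbb{G}$ of $l$-dimensional quotients of $W$. By \cite[Lemma 2.3]{RW} and local duality,
\[
H^i_\mm(J_{\z,l})=\bigoplus_{0\leq\mu_1\leq\dots\leq\mu_l}H^{i-\binom{l+1}{2}}\big(\mathbb{G},S_\alpha\mathcal{Q}\otimes S_{2\y}\mathcal{R}\big),\qquad \alpha_j=2c-l-1-2\mu_j .
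\]
The summand indexed by $\mu$ has internal degree $|\z|-\binom{l+1}{2}-|\mu|$.

We apply Bott's theorem \cite[Corollary 4.1.9]{Wey}. Subtracting the entries of $(\alpha,2\y)+(n-1,\dots,0)$ from $2C+r$ gives the numbers
\[
2(C-c)+j+1+2\mu_j\quad(1\leq j\leq l),\qquad 2(C-y_j)+j\quad(1\leq j\leq r).
\]
The positive integers missing from the second list are the numbers $h+b_h$, $h\geq1$, and exactly $b_h$ members of that list are less than $h+b_h$. So the cohomology is non-zero exactly when $2(C-c)+j+1+2\mu_j=h_j+b_{h_j}$ for some $h_1<\dots<h_l$. It is then irreducible, and lies in degree $\sum_j b_{h_j}$.

These equations have a solution $\mu$ precisely under the conditions of the lemma, and then $b_{h_j}-\mu_j=v_j+d-c$. This gives the sum of the degrees. The smallest number in the two lists is $2(C-c)+1$, which gives $\lambda_1$.
\end{proof}

Recall that $\reg(M)=\max\{i+j: H^i_\mm(M)_j\neq0\}$. If $|\y|<N$, we may replace a column of $\y$ of length zero by one of length one. This keeps the pair in $\mathcal{Z}$ and does not change any positive $b_h$. So for upper bounds we may assume that $|\y|=N$, and then the sum of the degrees in Lemma \ref{lem:bott} is $dk-1+\sum_jv_j$. For $l=0$ we simply have $\reg(J_{\z,0})=|\z|\leq dk-1$.

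\begin{proof}[Proof of Theorem D]
\textbf{Symbolic powers.} Here $l=k-1$ and $N=C$. Let $|\y|=C$, so that $b_1,\dots,b_{2C}$ have average one. If $f$ of them are zero, then each of them is at most $f+1$. Suppose that $h_1,\dots,h_s\leq2C<h_{s+1},\dots,h_l$. For $j\leq s$ we have $h_j-j\geq f$, so $v_j\leq0$. For $j>s$ we have $h_j-j\geq2C-s$, so $v_j\leq\lfloor (r-1-2C+s)/2\rfloor$. Since $r-1=n-k$, this proves the upper bound.

For $\y=(C)$, all these inequalities become equalities if we take $h_j=j$ for $j\leq s$, and $h_j=j+2C-s+\delta$ for $j>s$, where $\delta\in\{0,1\}$ is chosen to make $v_j$ an integer. The corresponding module is the only factor of $S/I^{(d)}$ with $z_1=C$. By the formula for $\lambda_1$, its local cohomology shares no representation with that of another factor. So it survives in $H^\bullet_\mm(S/I^{(d)})$, and the bound is attained.

\medskip
\textbf{Ordinary powers: the upper bound.} The hypothesis says that $2C\geq n-1$ and $C\geq k-1$. Let $l\geq1$ and $|\y|=N$, and write $a_j=b_{h_j}$ and $o_j=h_j-j$. We claim that
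\begin{equation}\label{eq:symclaim}
\sum_j(a_j-o_j)\leq l\kappa .
\end{equation}
Choose $i$ maximizing $a_i-o_i$, and write $a=a_i$, $o=o_i$ and $a-o=\kappa+t$. We may assume that $t\geq1$. Then $h_i=o+i\leq r-2+l<2C$. Adding up the lengths of the columns $h_1,\dots,h_{i-1}$ and of the columns $h_i,h_i+1,\dots,2C$ gives
\[
2N\geq a(2C-o)-\sum_{j<i}(a-a_j).
\]
Using $2N=2C\kappa+2(\kappa-1)$, we obtain
\begin{align*}
\sum_j(a_j-o_j)&\leq l(\kappa+t)-\sum_{j<i}(a-a_j)+(l-1)o\\
&\leq l\kappa-t(2C-l)-o(2C+1-a-l)+2(\kappa-1).
\end{align*}
Since $a+l\leq n\leq2C+1$ and $2C-l\geq2(\kappa-1)$, this proves \eqref{eq:symclaim}. Hence $\sum_jv_j\leq l(k-1-l)/2$. So every factor of $S/I^d$ has regularity at most
\[
R=dk-1+\lfloor (k-1)^2/8\rfloor.
\]

\textbf{Ordinary powers: the lower bound.} Choose $l$ so that $\kappa-1$ is the even integer nearest to $(k-1)/2$, taking the smaller one in case of a tie. Then $l\geq1$ and $l(\kappa-1)/2=\lfloor (k-1)^2/8\rfloor$. Let $\y=(C^\kappa,\kappa-1)$, and let $\z$ be the corresponding partition. The shortest columns of $2\y$ have length $\kappa$, and there are $2(d-\kappa)\geq 2l$ of them. The sequence $h_j=j$ therefore gives a summand $S_\lambda W$ of some $H^i_\mm(J_{\z,l})_e$, with $i+e=R$ and $\lambda_1=2C-l$.

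Let $K$ be the sum of $K_l$ and of the ideals $I_{\z'}$, for the pairs $(\z',l)\in\mathcal{Z}$ with $\z'\neq\z$ and $|\y'|=N$. The factors of $S/K$ other than $J_{\z,l}$ are modules $J_{\z',l'}$ with $l'>l$, or with $l'=l$ and $|\y'|<N$. In the latter case $z_1'<C$ by \eqref{eq:Z}. In both cases $2z_1'-l'<2C-l$, so $S_\lambda W$ does not occur in their local cohomology. Thus $H^i_\mm(S/K)_e\neq0$.

For $u=0,1$, the module $K/K_u$ is filtered by factors of $S/I^d$, so it has regularity at most $R$. Hence $H^{i+1}_\mm(K/K_u)_e=0$, and $H^i_\mm(S/K_u)_e$ surjects onto $H^i_\mm(S/K)_e$. We conclude that $\reg(S/K_u)=R$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection*{The $8\times8$ Pfaffians of a $12\times12$ matrix}
Here $k=4$ and $m=6$, so \eqref{eq:old} applies for $d\geq10$. Theorems A and B supply the earlier values:
\[
\begin{array}{c|cccccccccc}
d&1&2&3&4&5&6&7&8&9&\geq10\\ \hline
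\reg(I_8^d)-4d&12&10&10&8&8&6&6&5&5&4\\
\reg(I_8^{(d)})-4d&12&9&8&6&4&3&2&1&0&0
\end{array}
\]
For instance, when $d=3$ the maximum in Theorem B is attained at $l=2$, $c=1$.

\subsection*{Early stabilization}
For generic minors, Raicu \cite[Section 1]{Rai} observed that $\reg(I_7^d)$ becomes linear at $d=n-2$ when $n=9$, and noted that he knew no example of stabilization before $n-2$. Theorem C provides one. For $n=20$ and $k=10$, the term $l=3$ gives $\reg(I_{10}^{16})\geq 160+21$, whereas $\reg(I_{10}^d)=10d+20$ for all $d\geq17=n-3$.

\subsection*{An irrational growth rate}
Consider Pfaffians with $(n,k,d)=(4t,t,2t)$. The second family in Theorem B is empty, since $r>t$. In the first family write $r=ut$, with $1<u\leq2$. Then $c=N/r+O(1)$, and the corresponding integer is $2t^2(2-u)(u-1/u)+O(t)$. The function $(2-u)(u-1/u)$ is concave on $[1,2]$, with its maximum at the real root $\psi$ of $\psi^3=\psi^2+1$. It follows that
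\[
\lim_{t\to\infty}\frac{\reg\big(I_{2t}^{2t}\big)}{t^2}=4+8\psi-6\psi^2\approx2.837 .
\]
This limit is irrational, because $\psi$ has degree three over $\mathbb{Q}$. In particular, $\reg(I_{2k}^d)$ is not given by finitely many quasi-polynomials in $(n,k,d)$ on rational polyhedral regions.

\end{document}
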